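# Schmidt's theorem for every Hausdorff measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient series criterion for the set of inhomogeneously $\Psi$-approximable systems of $m$ linear forms in $n$ variables to have full Hausdorff $f$-measure. When the criterion fails, the measure is zero. No condition is imposed on $n$, $m$, the shift, the function $\Psi$ or the dimension function $f$. For $m\ge2$ the series is equivalent to a volume sum, and we obtain the theorem of Beresnevich and Velani without their hypotheses on $f$. For $m=1$ and $n-1<s<n$ we determine the shifts for which the volume sum governs $\mathcal H^s$. The criterion extends to moving, weighted and multiplicative targets.

## 1. Introduction

Let $n,m\ge1$, put $N=nm$ and $l=(n-1)m$, and identify $[0,1)^{n\times m}$ with the torus $\mathbb T^N$. Its points are written $X=(\mathbf x_1,\dots,\mathbf x_m)$, and $\mathbf aX=(\mathbf a\cdot\mathbf x_1,\dots,\mathbf a\cdot\mathbf x_m)\in\mathbb T^m$ for $\mathbf a\in\mathbb Z^n$. Given $\mathbf b\in\mathbb R^m$ and $\Psi:\mathbb Z^n\setminus\{\mathbf 0\}\to[0,\infty)$, let
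$$A_{\mathbf a}=\{X\in\mathbb T^N:\ \|\mathbf a\cdot\mathbf x_j-b_j\|<\Psi(\mathbf a)\quad(1\le j\le m)\},$$
where $\|\cdot\|$ is the distance to $\mathbb Z$. Geometrically, $A_{\mathbf a}$ is a neighbourhood of a periodic family of $l$-dimensional planes. Its thickness is about $\Psi(\mathbf a)/|\mathbf a|$, where $|\mathbf a|$ is the supremum norm. We study the set $W=W^{\mathbf b}_{n,m}(\Psi)$ of points that lie in infinitely many $A_{\mathbf a}$.

### 1.1 The volume sum: known results

For a dimension function $f$, let $\mathcal H^f$ be the Hausdorff $f$-measure (see §2.1). The following is stated in the introduction of [2].

**Theorem A.** *Let $m\ge2$. Suppose that $f$ and $g(r)=r^{-l}f(r)$ are dimension functions and that $r^{-N}f(r)$ is monotonic. Then $\mathcal H^f(W)$ equals $0$ or $\mathcal H^f(\mathbb T^N)$ according as*
$$\sum_{\mathbf a\ne\mathbf 0}|\mathbf a|^m\,g\Big(\frac{\Psi(\mathbf a)}{|\mathbf a|}\Big)\tag{1}$$
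*converges or diverges.*

Beresnevich and Velani [5, Theorem 1] formulated this for $n+m>2$, as a Hausdorff measure version of a theorem of Schmidt [19]. They reduced it to the Lebesgue case by slicing and mass transference [4]. Their reduction was extended by Allen and Beresnevich [1]. The last Lebesgue case with $m\ge 2$ was settled by Allen, Hauke-Treuer and Ramírez [2], whose paper also gives the history.

For a single linear form the statement is false. When $m=1$, it fails for Lebesgue measure for every $n$ and every shift [8, 17, 2]. In the homogeneous case Catlin's series takes the place of (1), by Koukoulopoulos and Maynard [14] and Ramírez [18]. For $n=m=1$, divergence of $\sum\varphi(q)\Psi(q)/q$ suffices for full measure; see [3] for rational shifts and the preprint [16] for all shifts. That condition is not necessary. Moreover, Hesseling and Ramírez [11] construct functions $\Psi$ for which $W$ is null for some shifts and full for others. Any general criterion must therefore depend on $\mathbf b$.

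### 1.2 The general metric theory

For $k\ge0$ put
$$Q_k=2^{2^k},\qquad \mathcal S_k=\{\mathbf a\in\mathbb Z^n:\ Q_k\le|\mathbf a|<Q_{k+1}\},\qquad E_k=\bigcup_{\mathbf a\in\mathcal S_k}A_{\mathbf a}.$$
Let $\mathcal H^f_\infty$ denote Hausdorff content. Our main result says that covering these finite unions one at a time is always efficient.

**Theorem 1.** *Let $n,m\ge1$, and let $\mathbf b$, $\Psi$ and the dimension function $f$ be arbitrary. Then for every ball $B$,*
$$\mathcal H^f(B\cap W)=\begin{cases}0&\text{if }\ \sum_k\mathcal H^f_\infty(E_k)<\infty,\\[1ex] \mathcal H^f(B)&\text{if }\ \sum_k\mathcal H^f_\infty(E_k)=\infty.\end{cases}$$

In particular, $W$ obeys a zero–full law for every Hausdorff measure, and
$$\dim W=\inf\Big\{s>0:\sum_k\mathcal H^s_\infty(E_k)<\infty\Big\}.$$

The next two theorems compare this series with (1). For an arbitrary $f$, define $g(0)=0$ and
$$g(r)=\inf_{0<t\le1}\ t^{-l}f(t)\max\{1,(r/t)^m\}\qquad(r>0).\tag{2}$$
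Regularizations of this kind are familiar from [15]. If $r^{-l}f(r)$ is non-decreasing and $r^{-N}f(r)$ is non-increasing, then $g(r)=r^{-l}f(r)$ for $r\le1$. From now on, the function $g$ in (1) is given by (2).

**Theorem 2.** *Let $m\ge2$. For every dimension function $f$, the series in Theorem 1 converges if and only if (1) converges.*

**Theorem 3.** *Let $m=1$ and $n\ge1$. Consider the following condition on the shift $b$:*
$$\|qb\|\ge\exp(-q^{C})\quad\text{for some }C>0\text{ and all large }q\in\mathbb N.\tag{3}$$

*(i) Suppose that (3) holds and that $f(r)\gg r^s$ on $(0,1]$ for some $s<n$. Then the series in Theorem 1 converges if and only if (1) converges.*

*(ii) Suppose that (3) fails and that $f(r)=r^s$ with $n-1<s<n$. Then there is a function $\Psi$, tending to zero, for which (1) diverges and $\mathcal H^s(W)=0$.*

Part (i) includes the case $n=m=1$, which is excluded in [5]. For $m=1$ outside part (i), we do not evaluate the terms $\mathcal H^f_\infty(E_k)$ in closed form.

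*Remark.* It is suggested in [5] that for $n\ge2$ the measure $\mathcal H^{l}(W)$ might be finite when $\Psi$ decays quickly. This happens only when $\Psi$ has finite support, since every non-empty $A_{\mathbf a}$ has $\mathcal H^l_\infty(A_{\mathbf a})\gg1$ (see §4.1).

The proof of Theorem 1 uses none of the results in §1.1. We collect the sets $A_{\mathbf a}$ for which $\mathbf a$ has a given divisor. Their union is periodic, and we give it a von Mangoldt weight. The identity $\sum_{d\mid q}\Lambda(d)=\log q$ is then used twice. Applied to $\mathbf a$, it shows that the weighted unions cover $E_k$. Applied to a Fourier frequency, it shows that they are almost orthogonal. The second use recalls Gallagher's larger sieve [9]. To bring Hausdorff content within reach of this argument, we first inflate each union to a set that has the same periods and whose Lebesgue measure reflects the content.

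## 2. Preliminaries

### 2.1 Hausdorff measures and contents

Balls are open and taken in the supremum metric. We write $|E|$ for Lebesgue measure and $\Delta(E,r)$ for the $r$-neighbourhood of $E$.

A *dimension function* is a continuous non-decreasing map $f:[0,\infty)\to[0,\infty)$ with $f(0)=0$. Let $\mathcal H^f_\rho(E)$ be the infimum of $\sum_if(r_i)$ over countable covers of $E$ by balls of radii $r_i\le\rho$. The *content* is $\mathcal H^f_\infty$, and $\mathcal H^f=\lim_{\rho\to0}\mathcal H^f_\rho$. They have the same null sets.

Put $\kappa=\liminf_{r\to0}r^{-N}f(r)$.

- If $\kappa=0$, then $\mathcal H^f$ and $\mathcal H^f_\infty$ vanish identically, and Theorem 1 is trivial.
- If $0<\kappa<\infty$, then $\mathcal H^f$ is finite, non-zero and translation invariant. So it is a multiple of Lebesgue measure.
- If $\kappa=\infty$, then every ball has infinite $\mathcal H^f$-measure.

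In §§2–3 we assume that $\kappa>0$, so that $r^N\ll f(r)$ for $r\le1$.

A *Frostman measure* is a Borel measure $\nu$ with $\nu(B(X,r))\le f(r)$ for every ball. Let $\mathcal C(E)$ be the supremum of $\nu(E)$ over all Frostman measures. Frostman's lemma [6, Chapter II] states that, for open $E$,
$$\mathcal C(E)\le\mathcal H^f_\infty(E)\ll_N\mathcal C(E).\tag{4}$$
The function $\mathcal C$ is translation invariant and bounded by $f(1)$. For $\lambda_i\ge0$, integration against Frostman measures gives
$$1_E\le\sum_i\lambda_i1_{E_i}\quad\Longrightarrow\quad\mathcal C(E)\le\sum_i\lambda_i\,\mathcal C(E_i).\tag{5}$$

Call $K>0$ *admissible* if $2^NK<\kappa$. A ball $B$ is *$K$-rich* for an open set $E$ if
$$\mathcal C(E\cap B)\ge K|B|.$$
If $K$ is admissible, there is $r(K)>0$ such that $K(2r)^N\le f(r)$ for $r\le r(K)$. Then $K$ times Lebesgue measure on a ball of radius at most $r(K)$ is a Frostman measure. Hence every such ball contained in $E$ is $K$-rich for $E$.

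### 2.2 Mass transference

Call an open set $U$ *large* if, for every admissible $K$ and every $\varepsilon>0$, the balls of radius at most $\varepsilon$ that are $K$-rich for $U$ cover almost all of $\mathbb T^N$.

The next lemma is a variant of the extension of the Mass Transference Principle [4] to open sets, due to Koivusalo and Rams [13] and He [10]. We include a proof because $f$ is arbitrary here.

**Lemma 1.** *If $U_1,U_2,\dots$ are large, then $\mathcal H^f(D\cap\bigcap_jU_j)=\mathcal H^f(D)$ for every ball $D$.*

*Proof.* Suppose that $\kappa<\infty$. Then $\mathcal C(E)\ll|E|$. So almost every point lies in arbitrarily small balls in which the density of $U_j$ is bounded below. By Lebesgue's density theorem, each $U_j$ has full measure.

Suppose that $\kappa=\infty$, so that every $K$ is admissible. Fix $\eta>0$. Let $V_0=D$ and let $\sigma_0$ be Lebesgue measure on $D$. We construct open sets $V_j$ with $\overline{V_j}\subset V_{j-1}\cap U_j$, and measures $\sigma_j$ carried by $V_j$. Each $\sigma_j$ will have bounded density and mass greater than $|D|/2$, and will satisfy
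$$\sigma_j(B(X,r))\le\sigma_{j-1}(B(X,r))+2^{-j}\eta f(r)\qquad(X\in\mathbb T^N,\ r\le1).\tag{6}$$

Let $L$ bound the density of $\sigma_{j-1}$, and let $K$ be large. Vitali's covering theorem gives finitely many disjoint balls $B_i\subset V_{j-1}$, each $K$-rich for $U_j$ and of radius less than $1/2$, with $\sum_i\sigma_{j-1}(B_i)>|D|/2$.

For each $i$, choose a Frostman measure that gives $U_j\cap B_i$ mass greater than $K|B_i|/2$. Restrict it to a compact subset of $U_j\cap B_i$ with the same property. Then convolve it with a bounded probability density of very small support. The result is a Frostman measure with bounded density and compact support in $U_j\cap B_i$. Multiply it by a constant, at most $2L/K$, to make its mass $\sigma_{j-1}(B_i)$. Let $\sigma_j$ be the sum of these measures, and let $V_j$ be a small neighbourhood of its support.

To verify (6), take $0<\delta<1$ and consider the $B_i$ that meet $B(X,r)$. Those of radius at most $\delta r$ lie in $B(X,(1+2\delta)r)$. Together they contribute at most $\sigma_{j-1}(B(X,r))+O(L\delta r^N)$. Each of the others contains a ball of radius $\delta r$ lying in $B(X,3r)$. So there are $O(\delta^{-N})$ of them, and each contributes at most $2Lf(r)/K$. Since $r^N\ll f(r)$, we obtain (6) by taking $\delta$ small and then $K$ large.

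Let $\sigma$ be a weak limit point of $(\sigma_j)$. It is carried by $D\cap\bigcap_jU_j$ and has mass at least $|D|/2$. For small $r$,
$$\sigma(B(X,r))\le(2r)^N+\eta f(r)\le2\eta f(r).$$
Hence $\mathcal H^f(D\cap\bigcap_jU_j)\ge|D|/(4\eta)$. Now let $\eta\to0$. $\square$

### 2.3 The inflation lemma

**Lemma 2.** *Let $K$ be admissible, $0<\varepsilon<1/2$ and $0<r\le\min\{r(K),\varepsilon/5\}$. Let $E$ be open, and let $Y$ be the union of the balls with radii in $[r,\varepsilon]$ that are $K$-rich for $E$. Then*
$$\mathcal C(E)\ll|Y|+|\Delta(\partial E,2r)|.$$
*The implied constant depends only on $N$, $f$, $K$ and $\varepsilon$.*

*Proof.* Let $R$ be the largest number of the form $5^jr$ that is at most $\varepsilon$. If some ball of radius $R$ is $K$-rich, then $|Y|\ge(2\varepsilon/5)^N$. The claim follows because $\mathcal C(E)\le f(1)$.

Suppose that no such ball exists. For $X\in E$, let $r_X$ be the largest of $r,5r,\dots,R$ for which $B(X,r_X)$ is $K$-rich. If there is none, put $r_X=r$. In both cases $B(X,5r_X)$ is not $K$-rich.

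In the first case $B(X,r_X)\subset Y$. In the second, $B(X,r)$ is not contained in $E$. It therefore meets $\partial E$ and lies in $\Delta(\partial E,2r)$.

By the $5r$-covering lemma, there are disjoint balls $B_i$ among the $B(X,r_X)$ such that the balls $5B_i$ cover $E$. Hence
$$\mathcal C(E)\le\sum_i\mathcal C(E\cap5B_i)\le5^NK\sum_i|B_i|\le5^NK\big(|Y|+|\Delta(\partial E,2r)|\big).\qquad\square$$

### 2.4 A Borel–Cantelli lemma for periodic sets

For non-zero $\mathbf a,\mathbf c\in\mathbb Z^n$, write $\mathbf c\mid\mathbf a$ if $\mathbf a$ is a positive integer multiple of $\mathbf c$. Each $\mathbf c$ can be written uniquely as $d\mathbf v$ with $d\in\mathbb N$ and $\mathbf v$ primitive. Define
$$\Lambda(d\mathbf v)=\begin{cases}\log|\mathbf v|&\text{if }d=1,\\ \log p&\text{if }d>1\text{ is a power of the prime }p,\\ 0&\text{otherwise.}\end{cases}$$
Then $\Lambda\ge0$ and
$$\sum_{\mathbf c\mid\mathbf a}\Lambda(\mathbf c)=\log|\mathbf a|.\tag{7}$$
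A set is *$\mathbf c$-periodic* if it is invariant under translation by the subgroup $\{X:\mathbf cX=0\}$ of $\mathbb T^N$. Thus $A_{\mathbf a}$ is $\mathbf c$-periodic whenever $\mathbf c\mid\mathbf a$.

**Lemma 3.** *Let $0<r_k<1/2$ satisfy $\log(1/r_k)\ll2^k$. Let $Y_{k,\mathbf c}$ be a $\mathbf c$-periodic union of balls of radius at least $r_k$. Suppose that for each $k$ only finitely many of these sets are non-empty. If*
$$\sum_k2^{-k}\sum_{\mathbf c}\Lambda(\mathbf c)|Y_{k,\mathbf c}|=\infty,$$
*then almost every point lies in $\bigcup_{\mathbf c}Y_{k,\mathbf c}$ for infinitely many $k$.*

*Proof.* Put
$$F_k=2^{-k}\sum_{\mathbf c}\Lambda(\mathbf c)1_{Y_{k,\mathbf c}},\qquad S_J=\sum_{k\le J}F_k.$$
We bound the variance of $S_J$. For a non-zero frequency $h=(\mathbf h_1,\dots,\mathbf h_m)\in\mathbb Z^{n\times m}$, write
$$u_k(h)=2^{-k}\log|h|,\qquad P_k(h)=2^{-k}\sum_{\mathbf c}\Lambda(\mathbf c)\,\big|\widehat{1_{Y_{k,\mathbf c}}}(h)\big|^2.$$

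By periodicity, $\widehat{1_{Y_{k,\mathbf c}}}(h)=0$ unless every $\mathbf h_j$ lies in $\mathbb Z\mathbf c$. Apply (7) to $\pm\mathbf h_j$ for one non-zero $\mathbf h_j$. This shows that the vectors $\mathbf c$ which contribute have total weight at most $2\log|h|$. So Cauchy–Schwarz gives
$$|\widehat{F_k}(h)|^2\le2u_k(h)P_k(h).$$
The numbers $u_k(h)$ form a geometric progression, so $\sum_ku_k/(1+u_k^2)\le4$. A second application of Cauchy–Schwarz gives
$$|\widehat{S_J}(h)|^2\le8\sum_{k\le J}\big(1+u_k(h)^2\big)P_k(h).\tag{8}$$

Next let $Y=Y_{k,\mathbf c}$. A circle in the $i$th coordinate direction meets $Y$ in arcs of length at least $2r_k$. Hence, for $t>0$, Parseval's identity gives
$$\sum_h4\sin^2(\pi h_it)\,|\widehat{1_Y}(h)|^2=|Y\,\triangle\,(Y+te_i)|\le t|Y|/r_k.$$
Here $h_i$ is the $i$th of the $N$ entries of $h$. Taking $t=1/(4H)$ and summing over $i$, we find that
$$\sum_{H\le|h|<2H}|\widehat{1_Y}(h)|^2\ll\frac{|Y|}{r_kH}.$$
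Use this for $H=2^j/r_k$ with $j\ge0$. In that range $u_k(h)\ll1+j$, while $u_k(h)\ll1$ for $|h|<1/r_k$. Therefore
$$\sum_{h\ne0}\big(1+u_k(h)^2\big)|\widehat{1_Y}(h)|^2\ll|Y|+\sum_{j\ge0}(1+j)^22^{-j}|Y|\ll|Y|.$$

Summing (8) over $h\ne0$ now shows that the variance of $S_J$ is $O(M_J)$, where $M_J=\int S_J\to\infty$. By Chebyshev's inequality, $|\{S_J<M_J/2\}|\ll1/M_J$. Since $S_J$ increases with $J$, we have $\sum_kF_k=\infty$ almost everywhere. Each $F_k$ is bounded, so the lemma follows. $\square$

## 3. Proof of Theorem 1

Let $U_j=\bigcup_{k\ge j}E_k$. These sets are open, and $W=\bigcap_jU_j$.

### 3.1 The convergence case

We have $\mathcal H^f_\infty(W)\le\sum_{k\ge j}\mathcal H^f_\infty(E_k)\to0$ as $j\to\infty$. So $\mathcal H^f(W)=0$. $\square$

### 3.2 The divergence case

Define
$$E_{k,\mathbf c}=\bigcup_{\mathbf a\in\mathcal S_k,\ \mathbf c\mid\mathbf a}A_{\mathbf a}.$$
The set $E_k$ is the union of the $E_{k,\mathbf v}$ with $\mathbf v$ primitive. By (4), (5) and Lemma 1, it suffices to prove the following statement, which is used again in §4.2.

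**Proposition 1.** *If $\sum_k\sum_{\mathbf v\text{ primitive}}\mathcal C(E_{k,\mathbf v})=\infty$, then every $U_j$ is large.*

*Proof.* A point of $E_{k,\mathbf v}$ lies in some $A_{\mathbf a}$ with $\mathbf a\in\mathcal S_k$ and $\mathbf v\mid\mathbf a$. It then lies in $E_{k,\mathbf c}$ for every $\mathbf c\mid\mathbf a$. Since $\log|\mathbf a|\ge2^k\log2$, identity (7) gives
$$(\log2)\,1_{E_{k,\mathbf v}}\le2^{-k}\sum_{\mathbf c\in\mathbb N\mathbf v}\Lambda(\mathbf c)1_{E_{k,\mathbf c}}.$$
Apply (5) and sum over $\mathbf v$ and $k$. This yields
$$\sum_k2^{-k}\sum_{\mathbf c}\Lambda(\mathbf c)\,\mathcal C(E_{k,\mathbf c})=\infty.\tag{9}$$

The map $X\mapsto\mathbf aX$ preserves Lebesgue measure and is $n|\mathbf a|$-Lipschitz. The set $A_{\mathbf a}$ is the preimage of a cube under this map. Hence
$$|\Delta(\partial A_{\mathbf a},2r)|\ll|\mathbf a|r.\tag{10}$$
Put $r_k=Q_{k+1}^{-n-2}$. The boundary of a finite union lies in the union of the boundaries. So (7) and (10) give
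$$2^{-k}\sum_{\mathbf c}\Lambda(\mathbf c)|\Delta(\partial E_{k,\mathbf c},2r_k)|\le\sum_{\mathbf a\in\mathcal S_k}\frac{\log|\mathbf a|}{2^k}|\Delta(\partial A_{\mathbf a},2r_k)|\ll Q_{k+1}^{-1}.\tag{11}$$

Fix an admissible $K$ and $0<\varepsilon<1/2$. For large $k$, let $Y_{k,\mathbf c}$ be the set given by Lemma 2 with $E=E_{k,\mathbf c}$ and $r=r_k$. It is $\mathbf c$-periodic, because $E_{k,\mathbf c}$ is $\mathbf c$-periodic and $\mathcal C$ is translation invariant. By Lemma 2, (9) and (11),
$$\sum_k2^{-k}\sum_{\mathbf c}\Lambda(\mathbf c)|Y_{k,\mathbf c}|=\infty.$$
Lemma 3 shows that almost every point lies in some $Y_{k,\mathbf c}$ with $k\ge j$. Such a point lies in a ball of radius at most $\varepsilon$ that is $K$-rich for $E_{k,\mathbf c}$, and hence for $U_j$. $\square$

## 4. Comparison with the volume sum

By (2), the function $g$ is non-decreasing and $r^{-m}g(r)$ is non-increasing. So $g$ is continuous on $(0,\infty)$. Also, $r^lg(r)\le f(r)$ for $r\le1$.

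Suppose that $0<\Psi(\mathbf a)\le1$, and put $\rho=\Psi(\mathbf a)/|\mathbf a|$. Then $A_{\mathbf a}$ lies within distance $O(\rho)$ of $O(|\mathbf a|^m)$ bounded pieces of $l$-planes. For any $t\le1$, it can be covered by $O(|\mathbf a|^mt^{-l}\max\{1,(\rho/t)^m\})$ balls of radius $t$. Thus
$$\mathcal H^f_\infty(A_{\mathbf a})\ll|\mathbf a|^mg(\Psi(\mathbf a)/|\mathbf a|).$$
This remains true for $\Psi(\mathbf a)>1$, since $A_{\mathbf a}$ is already the whole torus when $\Psi(\mathbf a)=1$. So convergence of (1) always implies convergence of the series in Theorem 1. It remains to consider the case in which (1) diverges.

### 4.1 Proof of Theorem 2

Suppose first that $g(0+)>0$. Then $f(t)\gg t^l$ for $t\le1$. If $\Psi(\mathbf a)>0$ and $a_i\ne0$, deleting the $i$th coordinate of every $\mathbf x_j$ maps $A_{\mathbf a}$ onto $\mathbb T^l$. Hence $\mathcal H^f_\infty(A_{\mathbf a})\gg1$. Infinitely many $\Psi(\mathbf a)$ are positive, so the series in Theorem 1 diverges.

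Suppose instead that $g(0+)=0$. Then $g$ and $f^*(r)=r^lg(r)$ are dimension functions. The function $r^{-N}f^*(r)$ is non-increasing, and it is positive because (1) diverges. Theorem A gives
$$\mathcal H^f(W)\ge\mathcal H^{f^*}(W)=\mathcal H^{f^*}(\mathbb T^N)>0.$$
By §3.1, the series in Theorem 1 diverges. $\square$

### 4.2 Proof of Theorem 3(i)

After increasing $s$, we may write $s=n-1+\delta$ with $0<\delta<1$. The next lemma selects numerators by means of a rational approximation to the shift. This device goes back to Schmidt [19]; see also [7, 12, 2]. We write $\tau$ for the divisor function and $[q,q']$ for the least common multiple.

**Lemma 4.** *Assume (3). There is $q_0$ such that for each $q\ge q_0$ there is a set $\mathcal P_q$ of $\gg q$ residues modulo $q$ with the following property. For $p\in\mathcal P_q$, $1\le q'<q$ and $p'\in\mathbb Z$,*
$$\Big|\frac{p+b}q-\frac{p'+b}{q'}\Big|\ge\frac1{2Z[q,q']},\qquad\text{where }Z=q^{1-\delta}.\tag{12}$$

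*Proof.* By Dirichlet's theorem, there are coprime integers $\alpha,\beta$ with $1\le\beta\le Z$ and $|\beta b-\alpha|\le1/Z$. By (3), there is $c>0$ such that $\beta\ge(\log q)^c$ for all large $q$. Put $D(p)=\gcd(p\beta+\alpha,q)$.

We first show that $D(p)\le\beta$ for $\gg q$ residues $p$. Choose $p$ uniformly modulo $q$. The exponents of distinct primes $\pi$ in $D(p)$ are independent, and $\pi^i\mid D(p)$ with probability at most $\pi^{-i}$. Consider the part of $D(p)$ composed of primes up to $\beta^{1/4}$. For large $q$, its logarithm has mean at most
$$\sum_{\pi\le\beta^{1/4}}\frac{\log\pi}{\pi-1}\le\frac12\log\beta.$$
So this part is at most $\beta$ with probability at least $1/2$. Independently, no larger prime divides $D(p)$ with probability at least
$$\prod_{\pi\mid q,\ \pi>\beta^{1/4}}(1-1/\pi)\gg1.$$
Here we use Mertens' theorem for $(\log q)^{c/4}<\pi\le\log q$, and the fact that at most $\log q$ larger primes divide $q$.

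Now suppose that $D(p)\le\beta$ and that (12) fails. Write $q=du$ and $q'=dt$ with $\gcd(u,t)=1$. Put $e=u-t$ and $j=pt-p'u$. Then
$$1\le e<u,\qquad|j-eb|<1/(2Z).$$
If $j\beta=e\alpha$, then $\beta\mid e$ and $t(p\beta+\alpha)=u(p'\beta+\alpha)$. This gives $u>\beta$ and $u\mid D(p)$, a contradiction. Therefore
$$1\le|j\beta-e\alpha|\le\tfrac12+u/Z,$$
and so $u\ge Z/2$.

The parallelogram $\{|x|\le2u,\ |xb-y|\le1/Z\}$ has area $8u/Z$. It contains the origin and the independent integer points $(\beta,\alpha)$ and $(e,j)$. By Pick's theorem it contains $O(u/Z)$ integer points. For fixed $u$, the pair $(e,j)$ determines $p$ modulo $u$. So each divisor $u$ of $q$ accounts for $O(q/Z)$ residues $p$. In all, $O(q\tau(q)/Z)=o(q)$ residues must be discarded. $\square$

Assume that (1) diverges. If $\Psi(\mathbf a)>1/2$ infinitely often, then $E_k=\mathbb T^n$ infinitely often and we are done. So we may suppose that $\Psi\le1/2$.

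Fix $k$ and a primitive vector $\mathbf v$. Let $\mathcal Q$ be the set of $q\in\mathbb N$ with $q\mathbf v\in\mathcal S_k$ and $\Psi(q\mathbf v)>0$. Put
$$\rho_q=\Psi(q\mathbf v)/q,\qquad w_q=|\mathbf v|\,g(\rho_q/|\mathbf v|),\qquad\mu=\sum_{q\in\mathcal Q}qw_q.$$
Thus $\mu$ is the part of (1) that belongs to $k$ and $\mathbf v$. We claim that
$$\mathcal C(E_{k,\mathbf v})\gg\min\{1,\mu\},\tag{13}$$
uniformly in $k$ and $\mathbf v$. Given (13), Proposition 1 and Lemma 1 yield $\mathcal H^f(W)>0$. The series in Theorem 1 then diverges, by §3.1.

To prove (13), we may assume at the cost of a factor $q_0$ that $\mathcal Q\subset[q_0,\infty)$ or that $\mathcal Q$ is a single integer $q<q_0$. In the latter case, let $\mathcal P_q$ consist of all residues.

Let $I\subset\mathbb T$ run over the intervals with centre $y_I=(p+b)/q$ and radius $\rho_q$, where $q\in\mathcal Q$ and $p\in\mathcal P_q$. Let $\nu_I$ be the uniform measure of mass $w_q$ on $I$. Then $\nu=\sum_I\nu_I$ has mass $\asymp\mu$. The monotonicity of $g(r)$ and of $g(r)/r$ gives
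$$\nu_I(B(y,t))\le w_q\min\{1,t/\rho_q\}\le|\mathbf v|\,g(t/|\mathbf v|).\tag{14}$$

We also have $\int\|y-z\|^{-\delta}\,d\nu_I(z)\ll w_q\|y-y_I\|^{-\delta}$. Using this twice gives
$$\iint\|y-z\|^{-\delta}\,d\nu_I(y)\,d\nu_{I'}(z)\ll w_qw_{q'}\|y_I-y_{I'}\|^{-\delta}.$$
Fix $q'\le q$ and put $L=[q,q']$. The differences $y_I-y_{I'}$ lie in a coset of $L^{-1}\mathbb Z/\mathbb Z$, and each value occurs at most $\gcd(q,q')$ times. For $I\ne I'$ they have size at least $1/(2ZL)$; this is (12) if $q'<q$ and is clear if $q'=q$. Hence
$$\sum_{I\ne I'}\|y_I-y_{I'}\|^{-\delta}\ll\gcd(q,q')\big(L+(ZL)^\delta\big)\ll qq'.$$
Summing over $q$ and $q'$, we obtain
$$\sum_I\int\Phi_I\,d\nu_I\ll\mu^2,\qquad\text{where }\ \Phi_I(y)=\int\|y-z\|^{-\delta}\,d(\nu-\nu_I)(z).$$

Restrict each $\nu_I$ to $\{\Phi_I\le C_1\mu\}$, and let $\nu'$ be the sum of the restrictions. For a large enough constant $C_1$, the mass of $\nu'$ is $\gg\mu$. An interval $B(y,t)$ of positive $\nu'$-measure contains a point where some $\Phi_I\le C_1\mu$. It follows that $(\nu-\nu_I)(B(y,t))\ll\mu t^\delta$. With (14), this gives
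$$\nu'(B(y,t))\ll|\mathbf v|\,g(t/|\mathbf v|)+\mu t^\delta.$$

Let $\phi$ be the density of $\nu'$, and let $\tilde\nu$ be the measure on $\mathbb T^n$ with density $\phi(\mathbf v\cdot\mathbf x)$. It is carried by $E_{k,\mathbf v}$ and has mass $\gg\mu$. Integrate first in a coordinate $x_i$ with $|v_i|=|\mathbf v|$. For $r\le1$ we find that
$$\tilde\nu(B(\mathbf x,r))\ll\begin{cases}r^{n-1}g(r)+\mu r^s&\text{if }r|\mathbf v|\le1/2,\\ \mu r^n&\text{otherwise.}\end{cases}$$
Both bounds are $O((1+\mu)f(r))$. Hence $\mathcal C(E_{k,\mathbf v})\gg\mu/(1+\mu)$, which proves (13). $\square$

### 4.3 Proof of Theorem 3(ii)

Write $s=n-1+\delta$, so that $g(r)=r^\delta$ for $r\le1$. Let $L\ge2$. Since (3) fails, there are arbitrarily large $y$ and reduced fractions $\alpha/\beta$ with
$$\beta\le y,\qquad|b-\alpha/\beta|<\exp(-y^{L+1}).$$
Let $M$ be the product of the primes in $(y,y^L]$. For each divisor $q>1$ of $M$, put
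$$\rho_q=(q\tau(M))^{-1/\delta},\qquad\Psi(q,0,\dots,0)=q\rho_q\le1/\tau(M).$$
These vectors contribute $\sum_qq\rho_q^\delta=1-1/\tau(M)\ge1/2$ to (1).

Since $\log M\ll y^L$, we have $\rho_q\ge M^{-2/\delta}>|b-\alpha/\beta|$ for large $y$. So the interval with centre $(p+b)/q$ and radius $\rho_q$ lies in the interval of radius $2\rho_q$ about
$$z=\frac{p\beta+\alpha}{q\beta}.$$
We may take $0\le z<1$. Write $\beta z=u/e$ in lowest terms. Then $q=ed$ for some $d\in\mathbb N$, and $ud\equiv\alpha\pmod\beta$.

For a given $e\mid M$ there are at most $\beta\varphi(e)$ such points $z$. As $\gcd(e,\beta)=1$, at most $\varphi(e)$ of them have $u\equiv\alpha\pmod\beta$. For the others $d>1$, and therefore $d>y\ge\beta$.

Keep only the largest interval about each $z$. The sum of the $\delta$th powers of the radii is then at most
$$\frac2{\tau(M)}\sum_{e\mid M}\Big(\frac{\varphi(e)}e+\frac{\beta\varphi(e)}{ey}\Big)\le4\prod_{\pi\mid M}\Big(1-\frac1{2\pi}\Big)\ll L^{-1/2},$$
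by Mertens' theorem. The product of $\mathbb T^{n-1}$ with an interval of radius $r$ is covered by $O(r^{1-n})$ balls of radius $r$. So the union of the corresponding sets $A_{\mathbf a}$ has $\mathcal H^s_\infty$-content $O(L^{-1/2})$.

Carry out this construction for $L=4,4^2,\dots$, taking each $y$ larger than the preceding $M$. Put $\Psi=0$ elsewhere. Then $\Psi$ tends to zero and (1) diverges. The contents of the stages are summable, so $\mathcal H^s(W)=0$. $\square$

## 5. A criterion for general targets

### 5.1 The framework

For each non-zero $\mathbf a\in\mathbb Z^n$, let $T_{\mathbf a}\subset\mathbb T^m$ be an open set. Assume that there is $C\ge1$ such that
$$|\Delta(\partial T_{\mathbf a},t)|\le C|\mathbf a|^Ct^{1/C}\qquad\text{for all }\mathbf a\text{ and all }t>0.\tag{15}$$
Put $A_{\mathbf a}=\{X:\mathbf aX\in T_{\mathbf a}\}$, and define $E_k$ and $W$ from these sets as before.

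Condition (15) holds for arbitrary boxes. So each linear form may have its own approximating function, and the shift may vary freely with $\mathbf a$. It holds for unions of $O(|\mathbf a|^{O(1)})$ boxes. It also holds for the multiplicative targets
$$\Big\{\mathbf y:\ \prod_j\|y_j-b_j(\mathbf a)\|<\Psi(\mathbf a)\Big\}.$$
Indeed, in each orthant about $\mathbf b(\mathbf a)$, a line parallel to the diagonal meets the $t$-neighbourhood of the boundary in a set of length $O(t)$.

### 5.2 The general result

**Theorem 4.** *Under condition (15), the conclusion of Theorem 1 holds for every dimension function $f$. Moreover, if countably many such families of targets each have a divergent series, then the intersection of their sets $W$ has measure $\mathcal H^f(B)$ in every ball $B$.*

*Proof.* In §3 the shape of the targets was used only in (10). That estimate now reads
$$|\Delta(\partial A_{\mathbf a},2r)|\ll|\mathbf a|^C(|\mathbf a|r)^{1/C}.$$
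Take $r_k=Q_{k+1}^{-1-C(n+C+1)}$. Then (11) holds and $\log(1/r_k)\ll2^k$, so the rest of §3 applies unchanged. For the last assertion, apply Lemma 1 to the sets $U_j$ of all the families together. $\square$

### 5.3 Sharpness

In Theorem 4, the factor $|\mathbf a|^C$ in (15) cannot be replaced by one that grows faster than every power. Nor can the shells $\mathcal S_k$ be replaced by shells with $\log Q_{k+1}/\log Q_k\to1$.

To see this, let $n=m=1$ and $f(r)=r$. Given positive integers $J<J'$ and $0<\eta<1/2$, put
$$T_q=\{y:\|2^{J'}y/q\|<\eta\}\qquad(q=2^J,2^{J+1},\dots,2^{J'}).$$
Each $T_q$ consists of at most $q^{J'/J}$ intervals. All the corresponding sets $A_q$ coincide and have measure $2\eta$.

Take widely separated groups of this kind, with $\eta=(2i)^{-2}$ in the $i$th group, and let all other targets be empty. Then $|W|=0$ by the Borel–Cantelli lemma. However, the series diverges if the $i$th group meets at least $i^2$ shells. For the shells $\mathcal S_k$, this can be arranged with $J'/J$ tending to infinity as slowly as we please in terms of $J$. For the shorter shells it can be arranged with $J'=2J$, in which case (15) holds.
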